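# DIVIDEND POLICY WITH SELF-FINANCED TECHNOLOGY INVESTMENT: AN EXACT DUALITY WITH REAL OPTIONS AND THE SOLUTION FOR A CONTINUUM OF TECHNOLOGIES

Claude

*Autonomous unpublished manuscript*

We study a firm that pays dividends and moves within an arbitrary set of technologies, financing each move from its cash reserve. We prove that a Legendre transform of the logarithm of its value is the value of a real options problem. In that problem the state dynamics involve neither the technology nor the costs, and the costs are simply subtracted from the profit. The dual determines the value and the action regions of the firm on a set of states which contains every optimal initial endowment and which optimal actions do not leave. We use the transform to solve the two-dimensional singular control problem of a firm that adjusts its size at a cost, under decreasing returns to scale. The free boundaries, the value function and an optimal strategy are obtained from one scalar differential equation. Dividends are postponed until a mature size is reached. Although there are no fixed costs, a mature firm downsizes by a jump, and the larger it was, the smaller it becomes.

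**1. Introduction.** Two families of stochastic control problems describe the investment of a firm. In real options theory [9], the state is exogenous and investment costs are subtracted from the objective. This additive structure underlies the theory of optimal switching [3, 5]. It also allows costly reversible investment to be analyzed one unit of capital at a time; see Abel and Eberly [1], Guo and Tomecek [11] and Federico and Pham [10]. In the dividend models of Jeanblanc and Shiryaev [14], Radner and Shepp [19] and Højgaard and Taksar [13], the state is the cash reserve of the firm, and changes of technology, when allowed, are free.

When changes of technology must be paid from the reserve, a switch both displaces the state and alters its dynamics. Décamps and Villeneuve [8] solved the case of one irreversible investment, and Ly Vath, Pham and Villeneuve [16] that of two technologies with resale. The latter paper asks how financing constraints affect investment, and when dividends should be postponed in order to invest. With continuous capital, constant returns to scale reduce the problem to one dimension, as in Shepp and Shiryaev [20] and Bolton, Chen and Wang [4]. With decreasing returns it is two-dimensional and not jointly concave. Pierre, Villeneuve and Warin [17] characterized its value as a viscosity solution, solved the case of costless adjustment, and left the general solution open. Their computations with finitely many capital levels [18] indicate that dividends start only once the firm has reached a certain size.

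Our first result is that the constrained problem is a real options problem in other coordinates. Let $v_i(x)$ be the value of a firm with cash $x$ and technology $i$, of drift $\mu_i$ and volatility $\sigma_i$, and let $\rho$ be the discount rate. Theorem 4.1 states that
$$\varphi_i(z)=\sup_{x>0}\Big[z+z\log\frac{v_i(x)}{z}-x\Big]$$
is the value of an undiscounted switching problem with the same switching costs and the running profits
$$f_i(z)=\frac{\mu_i-\rho z}{\sigma_i^2/2+\mu_iz-\rho z^2}.\tag{1.1}$$
Its state is a Brownian motion, which may be lowered free of charge. The set of technologies is arbitrary, so that several kinds of capital, fixed costs and irreversibility are all covered.

Our second result, Theorem 5.1, solves the two-dimensional problem for a class of production functions that includes the power, logarithmic and bounded exponential ones. It establishes, for a continuum of sizes, the postponement of dividends observed in [18]. It also shows that the disinvestment boundary reflects small firms but makes large ones jump.

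The results have two limits. First, $v_i$ need not be log-concave, and the dual recovers it only where it meets its log-concave envelope. Theorem 4.2 describes these states, and in Section 5 every state is of this kind. Second, switching costs are nonnegative. Resale is treated in Remark 2.1 and Corollary 5.1, but we do not solve the model of [17] when its costly credit line is actually drawn.

The Legendre transform of the value function itself is a classical means of linearizing portfolio problems [2, 15], and symmetries are used in [12] to lower the order of a transaction cost problem. We have not found the present duality in the literature. We also use the description of excessive functions by concavity [6] and the marginal analysis of [1, 11]. Boundaries that trigger jumps are known in other nonconvex singular problems [7].

Section 2 formulates the two problems, and Section 3 characterizes their values. Section 4 proves the duality and relates the action regions. Section 5 describes the solution for a continuum of technologies, with proofs in Appendices A and B.

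**2. Model formulation: a constrained firm and its dual.** Let $W$ be a Brownian motion with its augmented filtration, let $\rho>0$, and let $E$ be any nonempty set. Technology $i\in E$ has a drift $\mu_i\in\mathbb R$, a volatility $\sigma_i>0$ and a liquidation value $L_i\ge0$. A move from $i$ to $j$ costs $g_{ij}\in[0,\infty]$. We assume that $\mu_i/\rho\le M$ and $L_i\le M$ for some $M>0$ and all $i$.

A strategy consists of:

- an adapted nondecreasing càdlàg process $Z$ with $Z_{0-}=0$;
- finitely many stopping times $\tau_1\le\dots\le\tau_N\le\infty$, and $\mathcal F_{\tau_n}$-measurable technologies $\iota_n$, each taking finitely many values;
- a stopping time $\zeta\le\infty$ at which the firm closes.

Given $\iota_0=i$, we write $I_t$ for the technology in place and $G_t=\sum_{\tau_n\le t}g_{\iota_{n-1}\iota_n}$ for the accumulated cost.

*The constrained problem.* The cash reserve is
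$$X_t=x+\int_0^t\mu_{I_s}\,ds+\int_0^t\sigma_{I_s}\,dW_s-Z_t-G_t.\tag{2.1}$$
A strategy is admissible if $X_t\ge0$ for all $t\le\zeta$. The value of the firm is
$$v_i(x)=\sup\mathbb E\Big[\int_{[0,\zeta]}e^{-\rho t}\,dZ_t+e^{-\rho\zeta}L_{I_\zeta}\Big],\qquad x>0.$$

*The dual problem.* Let $m_i^-<0<m_i^+$ be the roots of $\frac12\sigma_i^2m^2+\mu_im=\rho$, and put $\bar z_i=1/m_i^+$. On $[0,\bar z_i)$ the denominator in (1.1) is positive. The function $f_i$ decreases there, since the numerator of $f_i'$ is $-\rho\sigma_i^2/2-(\mu_i-\rho z)^2$. For $z,y>0$, set
$$\gamma(z,y)=z+z\log(y/z),\qquad \Gamma(z,y)=\gamma(z\wedge y,y),$$
and let $\Gamma=0$ when $z$ or $y$ vanishes. Elementary maximization gives
$$\Gamma(z,y)=\sup_{0<z'\le z}\gamma(z',y)=\sup_{d\ge0}\,[\gamma(z,y+d)-d],\qquad\sup_z\gamma(z,y)=y.\tag{2.2}$$
The dual state is
$$\xi_t=z+\sqrt2\,W_t-Z_t.$$
A strategy is admissible for the dual if $0<\xi_t<\bar z_{I_t}$ for $t<\zeta$, and $\xi_\zeta\ge0$. The upper bound expresses that the profit is $-\infty$ beyond $\bar z_i$. The dual value is
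$$\varphi_i(z)=\sup\mathbb E\Big[\int_0^\zeta f_{I_t}(\xi_t)\,dt-G_\zeta+\Gamma(\xi_\zeta,L_{I_\zeta})\Big],\qquad z>0.\tag{2.3}$$
A given strategy uses finitely many technologies, so $\xi\le A$ up to $\zeta$ for some constant $A\ge z$. Itô's formula for $(A-\xi)^2$ gives $\mathbb E\zeta\le A^2/2$. The expectation in (2.3) is therefore well defined in $[-\infty,\infty)$.

REMARK 2.1. Resale can be included in two ways. In [16], Proposition 4.1 and formula (5.1) show that resale acts as a liquidation value. The value functions of that paper are ours for
$$E=\{0,1\},\quad g_{01}=g,\quad g_{10}=\infty,\quad L_0=0,\quad L_1=v_0((1-\lambda)g),$$
the last equation being a scalar fixed point. Alternatively, let the costs $\tilde g_{ij}$ have either sign. Suppose that the firm can borrow without interest up to the resale value $\ell_i$ of its assets, where $\ell_i\ge\ell_j-\tilde g_{ij}$. Then cash plus $\ell_{I}$ follows (2.1) with $g_{ij}=\tilde g_{ij}+\ell_i-\ell_j\ge0$.

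**3. Dynamic programming and general properties of the value functions.** Write $\mathcal L_iw=\mu_iw'+\frac12\sigma_i^2w''$. We need only the inequalities contained in the two Hamilton–Jacobi–Bellman systems.

DEFINITION 3.1. A family $(w_i)$ of continuous functions on $(0,\infty)$ is a *primal supersolution* if:

- (P1) $w_i(x)-x$ is bounded, nondecreasing and at least $L_i$;
- (P2) $\mathcal L_iw_i\le\rho w_i$ in the sense of distributions;
- (P3) $w_i(x+g_{ij})\ge w_j(x)$ whenever $g_{ij}<\infty$.

A family $(\psi_i)$ of functions on $(0,\infty)$ is a *dual supersolution* if:

- (D1) $\psi_i$ is bounded, nondecreasing and at least $\Gamma(\cdot,L_i)$;
- (D2) on $(0,\bar z_i)$, $\psi_i$ is continuous and $\psi_i''+f_i\le0$ in the sense of distributions;
- (D3) $\psi_i\ge\psi_j-g_{ij}$.

We recall a standard change of variables [6]. Regard $e^{-m_i^-x}w(x)$ as a function of $e^{(m_i^+-m_i^-)x}$. Solutions of $\mathcal L_iw=\rho w$ then become affine functions, and continuous functions satisfying (P2) become concave ones. We call this the *concave picture*.

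PROPOSITION 3.1. (a) *The family $(v_i)$ is the smallest primal supersolution, and $v_i(x)\le x+M$.*

(b) *Every dual supersolution dominates $(\varphi_i)$. If each $\varphi_i$ is bounded, then $(\varphi_i)$ is a dual supersolution.*

PROOF. Let $\chi_\varepsilon$ be a smooth probability density supported in $(\varepsilon,2\varepsilon)$.

(a) Given a primal supersolution, set $w_i^\varepsilon(x)=\int w_i(x+y)\chi_\varepsilon(y)\,dy$. These functions are smooth and satisfy (P1)–(P3) on $[0,\infty)$. Apply Itô's formula between switching dates, and (P1) and (P3) at jumps. The process
$$e^{-\rho t}w^\varepsilon_{I_t}(X_t)+\int_{[0,t]}e^{-\rho s}\,dZ_s,$$
stopped at $\zeta$, is a nonnegative local supermartingale. Hence $v_i\le w_i^\varepsilon$, and $v_i\le w_i$ in the limit. This applies in particular to $w_i(x)=x+M$.

Closing at once, paying a lump sum at once and switching at once give (P1) and (P3) for $v$. The firm may also wait until it leaves a compact interval, and then use a nearly optimal strategy for the endpoint reached. On that interval $v_i$ therefore dominates the solution of $\mathcal L_iu=\rho u$ with the same boundary values. So $v_i$ is concave in the concave picture, which gives continuity and (P2).

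(b) Extend a dual supersolution by zero on $(-\infty,0]$, and set $\psi_i^\varepsilon(z)=\int\psi_i(z-y)\chi_\varepsilon(y)\,dy\le\psi_i(z)$. These functions are smooth and nondecreasing, have bounded derivatives, and satisfy (D3). Since $f_i$ decreases, $(\psi_i^\varepsilon)''+f_i\le0$ on $[2\varepsilon,\bar z_i)$. With $\zeta_\varepsilon=\zeta\wedge\inf\{t:\xi_t\le2\varepsilon\}$, Itô's formula yields
$$\psi_i(z)\ge\mathbb E\Big[\int_0^{\zeta_\varepsilon}f_{I_t}(\xi_t)\,dt-G_\zeta+\mathbf 1_{\{\zeta_\varepsilon=\zeta\}}\Gamma\big((\xi_\zeta-2\varepsilon)^+,L_{I_\zeta}\big)\Big].$$
The jumps of $\xi$ are negative. Hence $\zeta_\varepsilon\uparrow\zeta$ as $\varepsilon\downarrow0$, with equality for small $\varepsilon$ on $\{\xi_\zeta>0\}$. The profit is bounded above and $\mathbb E\zeta<\infty$. Monotone convergence, applied separately to the positive and negative parts of the profit and to the last term, gives $\psi_i\ge\varphi_i$.

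Immediate actions give (D1) and (D3) for $\varphi$. If $P''=-f_i$, waiting in a compact subinterval of $(0,\bar z_i)$ shows that $\varphi_i-P$ lies above its chords. This is (D2). □

**4. Duality and qualitative results on the action regions.** For a positive function $w$ and a real function $\psi$ on $(0,\infty)$, define
$$\mathcal Tw(z)=\sup_{x>0}\,[\gamma(z,w(x))-x],\qquad\mathcal T^*\psi(x)=\inf_{z>0}\,z\exp\Big(\frac{\psi(z)+x}{z}-1\Big).$$
Both maps preserve order, and
$$\mathcal Tw\le\psi\quad\Longleftrightarrow\quad w\le\mathcal T^*\psi.\tag{4.1}$$

4.1. *Benchmark: a single technology.* Let $h_i(x)=e^{m_i^+x}-e^{m_i^-x}$, and let $P_i$ be the restriction of $\mathcal Th_i$ to $(0,\bar z_i)$.

LEMMA 4.1. *The ratio $h_i/h_i'$ is an increasing bijection from $(0,\infty)$ onto $(0,\bar z_i)$. Moreover, $P_i(0+)=0$, $P_i''=-f_i$, and*
$$h_i(x)=\min_{0<z<\bar z_i}z\exp\Big(\frac{P_i(z)+x}{z}-1\Big),\qquad x>0.\tag{4.2}$$

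PROOF. We drop the index. The function $z(x)=h(x)/h'(x)$ takes values in $(0,\bar z)$, with limits $0$ and $\bar z$. The equation $\mathcal Lh=\rho h$ gives
$$z'=1+2z(\mu-\rho z)/\sigma^2>0.$$
Thus $\log h$ is strictly concave, and the supremum defining $P(z(x))$ is attained at $x$. This gives (4.2) and $P(0+)=0$. Differentiation gives $P'(z(x))=\log h'(x)$, and then
$$P''=\frac{h''}{h'z'}=\frac{2(\rho z-\mu)}{\sigma^2z'}=-f.\qquad\square$$

4.2. *The duality theorem.* Under $\mathcal T$, translating a function adds a constant, and multiplying it by a constant adds a linear function. Both operations preserve the equation $\mathcal L_iw=\rho w$ for every $i$. This is why a single transform serves all technologies.

PROPOSITION 4.1. *The map $\mathcal T$ sends primal supersolutions to dual supersolutions. The map $\mathcal T^*$ sends dual supersolutions to primal supersolutions.*

PROOF. We drop the index where possible.

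*Step* 1. Let $w$ be a primal supersolution and $\psi=\mathcal Tw$. By (P1) and (2.2),
$$\psi(z)=\sup_{x>0}\,[\Gamma(z,w(x))-x],$$
which gives (D1). Substituting $x+g_{ij}$ for $x$ gives (D3).

Fix $z_0\in(0,\bar z)$ and extend $w$ continuously to $0$. The supremum defining $\psi(z_0)$ is attained at some $x_0\ge0$ with $w(x_0)>0$. This means that
$$w(x)\le w(x_0)e^{(x-x_0)/z_0},\qquad x\ge0.$$
By Lemma 4.1, there are $s$ and $d>-x_0$ such that $u=e^sh(\cdot+d)$ has the same value and slope at $x_0$ as this exponential. Then $w\le u+o(|x-x_0|)$, with $w(x_0)=u(x_0)$. In the concave picture $u$ is affine, so $w\le u$ on $[0,\infty)$. In particular $x+d>0$ for all $x>0$, and
$$\psi(z)\le P(z)+sz+d\qquad\text{on }(0,\bar z),$$
with equality at $z_0$. Thus $\psi-P$ is touched from above by an affine majorant at every point. It is concave, which is (D2).

*Step* 2. Let $\psi$ be a dual supersolution and $w=\mathcal T^*\psi$. Since $\psi$ is nondecreasing, (2.2) shows that $w(x)$ is the largest $y$ for which $\Gamma(\cdot,y)\le\psi+x$. Also $\Gamma(z,y+d)\le\Gamma(z,y)+d$ for $d\ge0$. Hence
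$$w(x+d)\ge w(x)+d,\qquad x+L\le w(x)\le x+\sup\psi.$$
This is (P1), and (P3) follows directly from (D3).

For (P2), split the infimum defining $w$ at $\bar z$. Each $z\ge\bar z$ contributes a positive multiple of $e^{x/z}$, which satisfies (P2) because $0<1/z\le m^+$. On $(0,\bar z)$, the concave function $\psi-P$ is the infimum of its affine majorants $sz+d$. Each has $d\ge0$, because $\psi\ge0$ and $P(0+)=0$. Exchange the two infima and apply (4.2). The range $z<\bar z$ then contributes the infimum of the solutions $e^sh(x+d)$. In the concave picture, $w$ is thus a positive infimum of concave functions. It is continuous and satisfies (P2). □

THEOREM 4.1. *For every $i\in E$,*
$$\varphi_i=\mathcal Tv_i,$$
*and $\mathcal T^*\varphi_i$ is the smallest log-concave majorant of $v_i$.*

PROOF. By Propositions 3.1 and 4.1, $(\mathcal Tv_i)$ is a dual supersolution, so $\varphi_i\le\mathcal Tv_i\le M$. Then $(\varphi_i)$ is a dual supersolution and $(\mathcal T^*\varphi_i)$ is a primal one. Hence $v_i\le\mathcal T^*\varphi_i$, and (4.1) gives $\mathcal Tv_i\le\varphi_i$.

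Finally, $\mathcal T^*\mathcal Tv_i$ is the infimum of the exponentials $Ae^{x/z}$, $z>0$, that dominate $v_i$. As $v_i$ tends to infinity, no exponential with a nonpositive rate dominates it. □

COROLLARY 4.1. *Suppose that the founders can raise the initial cash at a unit cost $p\ge1$. Their net gain is*
$$\sup_{x>0}\,[v_i(x)-px]=p\,\sup_{z>0}\,[\varphi_i(z)-z\log p].$$
*It is a convex function of the finite switching costs.*

PROOF. Exchange the suprema and use $\sup_z[\gamma(z,y)-z\log p]=y/p$. The payoff in (2.3) is affine in the costs, and dual admissibility does not depend on them. □

4.3. *Correspondence of the action regions.* We say that $x>0$ is *conjugate* to $z$ in technology $i$ if it attains the supremum in $\mathcal Tv_i(z)$. We call $(x,i)$ *regular* if $x$ is conjugate to some $z$. By Theorem 4.1, this is equivalent to $v_i(x)=\mathcal T^*\varphi_i(x)$.

THEOREM 4.2. (a) *The function $\varphi_i$ is $C^1$ on $(0,\bar z_i)$. If $x$ is conjugate to a point $z$ at which $\varphi_i$ is differentiable, then*
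$$x=z+z\varphi_i'(z)-\varphi_i(z),\qquad v_i(x)=ze^{\varphi_i'(z)},\qquad v_i'(x)=e^{\varphi_i'(z)},\tag{4.3}$$
*the last identity holding when $v_i'(x)$ exists. Thus the dividend condition $v_i'=1$ reads $\varphi_i'=0$. If $\varphi_i$ is differentiable on $(0,\infty)$, every state $(x,i)$ is regular. This is the case when $\bar z_i>M$.*

(b) *For $y>0$, the following statements are equivalent:*

- *$y$ is conjugate to $z$ in technology $j$, and $\varphi_i(z)=\varphi_j(z)-g_{ij}$;*
- *$y+g_{ij}$ is conjugate to $z$ in technology $i$, and $v_i(y+g_{ij})=v_j(y)$.*

(c) *If $(x,i)$ is regular, $0<y<x$ and $v_i(x)=v_i(y)+x-y$, then $(y,i)$ is regular.*

(d) *Suppose that $\mathcal L_iv_i=\rho v_i$ on an open interval. Either all positive points of its closure are regular, or the interval contains no regular point and $v_i$ is strictly convex on it.*

(e) *Every positive maximizer in Corollary 4.1 is regular.*

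By (b)–(e), an optimally endowed firm starts at a regular state, and optimal switching, lump payments and waiting all preserve regularity.

PROOF. (a) Put $v_i(0)=v_i(0+)$. The function
$$\varphi_i(z)+z\log z-z=\max_{x\ge0}\,[z\log v_i(x)-x]$$
is convex, while $\varphi_i-P_i$ is concave on $(0,\bar z_i)$. Hence $\varphi_i$ is $C^1$ there. Each maximizer $x$ yields the subgradient $\log v_i(x)$, which gives the first two identities. The third is the first-order condition in $x$.

If $\varphi_i$ is differentiable everywhere, the maximizer $z+z\varphi_i'-\varphi_i$ is continuous in $z$ and at least $z-M$. It tends to $0$ as $z\downarrow0$, since $\varphi_i\ge0$ and concavity of $\varphi_i-P_i$ gives $z\varphi_i'(z)\to0$. So it takes every positive value.

Finally, $(\varphi_j(\cdot\wedge M))_j$ is a dual supersolution, because $L_j\le M$ and $f_j\le0$ beyond $M$. Thus $\varphi_i$ is constant on $[M,\infty)$, and it is differentiable everywhere if $\bar z_i>M$.

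(b) Consider the two chains
$$\varphi_i(z)\ge\varphi_j(z)-g_{ij}\ge\gamma(z,v_j(y))-y-g_{ij},$$
$$\varphi_i(z)\ge\gamma(z,v_i(y+g_{ij}))-y-g_{ij}\ge\gamma(z,v_j(y))-y-g_{ij}.$$
Each statement says that their common extreme terms are equal.

(c) By (P1), $v_i$ has slope $1$ on $[y,x]$ and slope at least $1$ to the right of $x$. The exponential majorant touching it at $x$ therefore has slope $1$, so $x$ is conjugate to $v_i(x)$. Hence
$$\varphi_i(v_i(x))=v_i(x)-x=v_i(y)-y\le\varphi_i(v_i(y))\le\varphi_i(v_i(x)),$$
and $y$ is conjugate to $v_i(y)$.

(d) On the interval, $v_i=Ae^{m_i^+x}+Be^{m_i^-x}$, and $A>0$ because $v_i$ is positive and increasing. If $B>0$, this function is strictly log-convex, which gives the second alternative. If $B\le0$, it is log-concave and, by the concave picture, dominates $v_i$ on $(0,\infty)$. This gives the first.

(e) At a maximizer $x$, we have $v_i(y)\le v_i(x)+p(y-x)\le v_i(x)e^{p(y-x)/v_i(x)}$ for all $y$. □

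REMARK 4.1. By (4.3), the dual state is the ratio $v_i/v_i'$ of the firm value to the marginal value of cash. In the notation of [16], the benchmarks with positive barriers satisfy $\mathcal T\hat V_i(\infty)=\mu_i/\rho-\hat x_i$. The investment criterion (5.3) of that paper thus reads $\mathcal T\hat V_1(\infty)-\mathcal T\hat V_0(\infty)>g$, which is the net present value rule of the dual problem.

**5. Description of the solution for a continuum of technologies.**

5.1. *The problem.* A firm of size $\theta\in[0,\bar\theta)$, where $\bar\theta\le\infty$, earns $\theta(\mu\,dt+\sigma\,dW_t)$, with $\mu,\sigma>0$. We choose the unit of size so that $\mu=\rho$. Growing from $\theta$ to $\theta'$ costs $C(\theta')-C(\theta)$, where $C(\theta)=\int_0^\theta c$. Shrinking is free. We assume:

(H) The function $c$ is positive, nondecreasing and $C^1$ on $(0,\bar\theta)$, with $c(\bar\theta-)=\infty$. Its elasticity $\nu(\theta)=\theta c'(\theta)/c(\theta)$ is nondecreasing.

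If capital $k$ has a constant price, (H) holds when size is proportional to $k^p$ with $0<p<1$, to $\log(1+k)$, to $1-e^{-k}$ or to $k/(1+k)$.

The size is now an adapted càdlàg process $\Theta$ of finite variation, with $\Theta_{0-}=\theta>0$, whose values and left limits lie in $[0,\bar\theta)$. Let $K$ be the positive variation of $C(\Theta)$. We require
$$X_t=x+\int_0^t\Theta_s(\rho\,ds+\sigma\,dW_s)-Z_t-K_t\ge0,\qquad t\le\zeta,\tag{5.1}$$
and we set
$$V(x,\theta)=\sup\mathbb E\int_{[0,\zeta]}e^{-\rho t}\,dZ_t.$$

Let
$$\eta=\frac{2\rho}{\sigma^2},\qquad R(t)=\frac1{1+\eta t(1-t)^+},\qquad\Lambda=\int_0^1(1-R(t))\,dt.$$
The positive part of the dual profit (1.1) of size $\theta$ is
$$f^+(z,\theta)=\frac{1-R(z/\theta)}{z}.$$
On $[0,1]$, $R$ is symmetric about $1/2$. It strictly decreases on $[0,1/2]$, and it equals $1$ on $[1,\infty)$. We assume $c(0+)<\Lambda$; the other case is settled in Remark 5.1.

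5.2. *The free boundaries.* In the dual problem, a firm of size $\theta$ will wait while $z/\theta$ lies in an interval $(\alpha,\beta)$. The value of its marginal unit at the upper end will be
$$J(\alpha,\beta)=\int_\alpha^\beta(R(\beta)-R(t))\,dt.$$
We start with symmetric intervals. With $\omega=(1/4+1/\eta)^{1/2}$ and $s=\delta/\omega$,
$$\Psi(\delta):=J\big(\tfrac12-\delta,\tfrac12+\delta\big)=\frac2{\eta\omega}\Big(\frac s{1-s^2}-\operatorname{artanh}s\Big).$$
This is an increasing bijection from $[0,1/2]$ onto $[0,\Lambda]$. Set
$$\delta(\theta)=\Psi^{-1}(c(\theta)\wedge\Lambda),\qquad a_0(\theta)=\theta\big(\tfrac12-\delta(\theta)\big).$$
Smooth fit at both ends suggests $a_0$ as the downsizing threshold. The next lemma shows that $a_0$ is never monotone, which is the source of the jumps.

LEMMA 5.1. *There is $\theta_0\in(0,\bar\theta)$ such that $a_0'>0$ on $(0,\theta_0)$ and $a_0'<0$ on $\{\theta>\theta_0:a_0(\theta)>0\}$.*

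Let $\bar a=a_0(\theta_0)$, and let $\theta_-:(0,\bar a]\to(0,\theta_0]$ be the inverse of the increasing branch of $a_0$. For $0<a<\theta/2$, define
$$\beta(\theta,a)=\max\{\beta\in[\tfrac12,1]:J(a/\theta,\beta)\le c(\theta)\},\qquad S(\theta,a)=R(\beta(\theta,a))-R(a/\theta).$$
For $\theta>\theta_0$ and $0<a\le\bar a$, define
$$D(\theta,a)=R(a/\theta)-R(a/\theta_-(a)).$$
This quantity is positive, because $a/\theta<a/\theta_-(a)<1/2$.

LEMMA 5.2. *There is a unique continuous function $a:(0,\bar\theta)\to(0,\bar a]$ with $a\ge a_0$ such that*
$$a=a_0\ \text{ on }(0,\theta_0],\qquad\theta a'=-a\,\frac{S(\theta,a)}{D(\theta,a)}\ \text{ on }(\theta_0,\bar\theta).\tag{5.2}$$
*It satisfies $a'<0$ on $(\theta_0,\bar\theta)$. The function $\alpha(\theta)=a(\theta)/\theta$ is nonincreasing, and $\beta(\theta)=\beta(\theta,a(\theta))$ is nondecreasing. The size $\theta^*=\min\{\theta:\beta(\theta)=1\}$ lies in $(\theta_0,\bar\theta)$, and*
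$$c(\theta^*)=\int_{\alpha(\theta^*)}^1(1-R(t))\,dt.\tag{5.3}$$

Both lemmas are proved in Appendix A.

5.3. *The value function and the optimal strategy.* The function $b(\theta)=\theta\beta(\theta)$ is strictly increasing, and $b(\theta^*)=\theta^*$. Put $\theta_+(z)=b^{-1}(z\wedge\theta^*)$ and $a(0)=b(0)=0$. Define
$$\hat\theta(z,\theta)=\begin{cases}\theta_-(z),&z\le a(\theta),\\ \theta\vee\theta_+(z),&z>a(\theta),\end{cases}\qquad r(z,\theta)=R\big(z/\hat\theta(z,\theta)\big),$$
and
$$\mathbf x(z,\theta)=\int_0^zr(y,\theta)\,dy,\qquad x_-(\theta)=\mathbf x(a(\theta),\theta),\qquad x_+(\theta)=\mathbf x(b(\theta),\theta).$$
Since $R(1/2)\le r\le1$, the map $\mathbf x(\cdot,\theta)$ is a bijection of $(0,\infty)$.

THEOREM 5.1. *Assume* (H) *and $c(0+)<\Lambda$. Then $V$ is $C^1$ on $(0,\infty)\times(0,\bar\theta)$, is concave in $x$, and is given by*
$$V(\mathbf x(z,\theta),\theta)=z\exp\Big(\int_z^\infty\frac{1-r(y,\theta)}{y}\,dy\Big),\qquad z>0.\tag{5.4}$$
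*There is an optimal strategy, adapted to the Brownian filtration, under which the firm never closes. From $x=\mathbf x(z,\theta)$, it moves at once to the size $\hat\theta=\hat\theta(z,\theta)$ and pays $(z-\hat\theta)^+$. It then keeps $x_-(\Theta)\le X\le x_+(\Theta)$ and acts only at these boundaries.*

(i) *At $x_+(\theta)$, it grows continuously if $\theta<\theta^*$, and pays dividends if $\theta\ge\theta^*$.*

(ii) *At $x_-(\theta)$ with $\theta\le\theta_0$, it shrinks continuously.*

(iii) *At $x_-(\theta)$ with $\theta>\theta_0$, it jumps to the size $\theta_-(a(\theta))<\theta_0$. On this range, the threshold $x_-(\theta)$ and the new size are both strictly decreasing in $\theta$.*

The proof is in Appendix B. The following table summarizes the solution.

| | $\theta\le\theta_0$ | $\theta_0<\theta<\theta^*$ | $\theta\ge\theta^*$ |
|---|---|---|---|
| $\alpha$ | $\frac12-\delta(\theta)$ | from (5.2) | from (5.2) |
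| $\beta$ | $\frac12+\delta(\theta)$ | $J(\alpha,\beta)=c(\theta)$ | $1$ |
| Low cash | shrink gradually | shrink by a jump | shrink by a jump |
| High cash | invest | invest | pay dividends |

The theorem answers the two questions of [16] in this model. Dividends are postponed exactly while the size is below $\theta^*$. As for investment, an unconstrained firm would choose its size by the rule $c(\theta)=1$, whereas (5.3) gives
$$c(\theta^*)<\Lambda<1.$$
Moreover $\theta^*>\theta_0$, so every firm that has reached maturity makes its next reduction by a jump. Of two mature firms, the larger one lets its cash fall further before acting, and it emerges smaller.

REMARK 5.1. If $c(0+)\ge\Lambda$, take $r(z,\theta)=R(z/\theta)$ in Appendix B. The marginal value $q$ in (B.1) becomes $\int_0^{z/\theta}(1-R)\in[0,\Lambda]$, so (B.2), (B.3) and the upper bound of Step 3 still hold. Formula (5.4) is then the payoff of the classical barrier strategy at constant size. Hence it is optimal never to change size.

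We now allow resale. Suppose that growth costs $(1+\kappa)\,dC$ and that shrinking returns $\kappa\,|dC|$, with $\kappa\ge0$. The liquidation value of equity follows (5.1), and cash equals $X-\kappa C(\Theta)$. Under the convention of [16], cash must stay nonnegative. Under that of [17], a negative balance is allowed but bears interest.

COROLLARY 5.1. *Under the assumptions of Theorem 5.1, the number*
$$\kappa_0=\inf\{x_-(y)/C(y):0<y\le\theta\vee\theta^*\}$$
*is positive. If $\kappa\le\kappa_0$, the strategy of Theorem 5.1 is optimal under both conventions, whatever the interest charged, and the value is $V$.*

PROOF. Let $\theta_m=\theta\vee\theta^*$. For $y\le\theta_m$ we have $x_-(y)\ge R(1/2)\alpha(\theta_m)y$ and $C(y)\le c(\theta_m)y$, so $\kappa_0>0$. A strategy of either variant is admissible for (5.1) once interest is counted as an additional dividend. Both values are therefore at most $V$. The strategy of Theorem 5.1 keeps $X\ge x_-(\Theta)\ge\kappa C(\Theta)$, so it never borrows and attains $V$. □

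5.4. *Computational aspects.* One inverts the elementary function $\Psi$ and finds $\theta_0$ by maximizing $a_0$. One then integrates (5.2) forward and reads off $\theta^*$ when $\beta$ reaches $1$. The equation is singular at $\theta_0$, but Appendix A shows that the solutions started from $(\theta_0+1/n,\bar a)$ converge to $a$. The value function follows from two quadratures.

## APPENDIX A: PROOFS OF LEMMAS 5.1 AND 5.2

PROOF OF LEMMA 5.1. Where $c<\Lambda$, differentiating $\Psi(\delta)=c$ gives
$$\frac{\theta a_0'}{a_0}=1-\nu(\theta)Q(\delta(\theta)),\qquad Q(\delta)=\frac{\Psi(\delta)}{(\frac12-\delta)\Psi'(\delta)}.$$
We have $s-(1-s^2)\operatorname{artanh}s=\sum_{n\ge1}2s^{2n+1}/(4n^2-1)$. Consequently,
$$Q(\delta)=\frac{\omega-\delta}{\frac12-\delta}\,(1+s)\sum_{n\ge1}\frac{s^{2n-1}}{4n^2-1}.$$
Since $\omega>1/2$, $Q$ increases strictly from $0$ to $\infty$ on $(0,1/2)$.

Thus $\nu\,Q(\delta)$ is continuous, nondecreasing, and strictly increasing where positive. It tends to infinity as $c\uparrow\Lambda$. It tends to zero as $\theta\downarrow0$: either $c(0+)=0$ and $\delta\to0$, or $c(0+)>0$ and $\int_0\nu(\theta)\,d\theta/\theta<\infty$, which forces $\nu(0+)=0$. It therefore crosses the level $1$ exactly once. □

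PROOF OF LEMMA 5.2. *Step* 1. *Properties of $S$ and $D$.* For $\alpha<1/2<\beta\le1$,
$$J_\beta=(\beta-\alpha)R'(\beta)>0,\qquad J_\alpha=R(\alpha)-R(\beta),\qquad J(\alpha,\tfrac12)<0.\tag{A.1}$$
Hence $\beta(\theta,a)$ is continuous and exceeds $1/2$. Where it is less than $1$, it is $C^1$ and satisfies $J=c$.

Write $\alpha=a/\theta$. By the symmetry of $R$, the four numbers
$$S,\qquad\beta-(1-\alpha),\qquad c-\Psi(\tfrac12-\alpha),\qquad a-a_0$$
have the same sign. If $S\ge0$, then $R\le R(\beta)$ on $[\alpha,1/2]$, so raising $\alpha$ does not raise $J(\alpha,\beta)$. Thus $\beta$ and $S$ are nondecreasing in $a$ for $a\ge a_0$.

The ratio $a/\theta_-(a)=\frac12-\delta(\theta_-(a))$ is nonincreasing in $a$. Hence $D$ decreases in $a$ and increases in $\theta$. It follows that $S^+/D$ is continuous and nondecreasing in $a$.

*Step* 2. *Existence and uniqueness.* By Peano's theorem, the equation $\theta(\log a)'=-S^+/D$ has a forward solution $a_n$ with $a_n(\theta_0+1/n)=\bar a$. The ratio $S^+/D$ is at most its value at $(\theta,\bar a)$. Therefore $a_n$ is positive and defined up to $\bar\theta$, and the functions $\log a_n$ are equi-Lipschitz on compact subsets of $(\theta_0,\bar\theta)$. On an interval where $a_n<a_0$, the function $a_n$ would be constant while $a_0$ is nonincreasing. Hence $a_0\le a_n\le\bar a$.

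A subsequence converges locally uniformly to a positive solution $a$ with $a_0\le a\le\bar a$. In particular $a(\theta_0+)=\bar a$. By Step 1, the distance between the logarithms of two solutions is nonincreasing, which proves uniqueness.

If $a(\theta)=a_0(\theta)$ at some $\theta>\theta_0$, then $a'(\theta)=0>a_0'(\theta)$. This gives $a<a_0$ just to the left of $\theta$, which is impossible. Thus $S>0$ and $a'<0$ on $(\theta_0,\bar\theta)$, and $\alpha$ is nonincreasing on $(0,\bar\theta)$.

*Step* 3. *Monotonicity of $\beta$.* On $(0,\theta_0]$, $\beta=\frac12+\delta$ is nondecreasing. Beyond $\theta_0$ we have $\theta\alpha'=-\alpha(1+S/D)$. Where $\beta<1$, differentiating $J(\alpha,\beta)=c$ and using (A.1) gives
$$(\beta-\alpha)R'(\beta)\,\theta\beta'=\theta c'-N,\qquad N=\alpha S\Big(1+\frac SD\Big).\tag{A.2}$$
The function $N$ is continuous on $(\theta_0,\bar\theta)$, and $\theta c'=\nu c$ is nondecreasing.

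Suppose that the open set $\{N>\theta c'\}$ is nonempty, and let $O$ be one of its components. On $O$, the continuous function $\beta\le1$ has a negative derivative wherever $\beta<1$, so it is nonincreasing. Since $\alpha$ decreases, $S$ decreases on $O$. Since $a$ decreases, $D$ increases. Hence $N-\theta c'$ is positive and decreasing on $O$, and cannot tend to zero at the left endpoint. That endpoint must be $\theta_0$. But $S$ is then positive and decreasing immediately to the right of $\theta_0$, which contradicts $S(\theta_0+)=0$.

Thus $N\le\theta c'$. By (A.2), $\beta'\ge0$ wherever $\beta<1$, and so $\beta$ is nondecreasing. Finally, $\beta(\theta_0)<1$, while $\beta=1$ as soon as $c\ge\Lambda$. Hence $\theta^*\in(\theta_0,\bar\theta)$, and (5.3) follows from $J=c$ by continuity. □

## APPENDIX B: PROOF OF THEOREM 5.1

*Step* 1. *The dual function.* For $z>0$ and $0\le\theta<\bar\theta$, set
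$$\psi(z,\theta)=\int_0^\infty(y\wedge z)\,\frac{1-r(y,\theta)}{y}\,dy.$$
The integrand is bounded by $1$ and vanishes for $y\ge\theta\vee\theta^*$. By dominated convergence, $\psi$ and $\psi_z$ are jointly continuous. Moreover,
$$\psi_z=\int_z^\infty\frac{1-r}{y}\,dy\ge0,\qquad z+z\psi_z-\psi=\mathbf x(z,\theta).$$
We claim that
$$\psi_\theta=q,\qquad q(z,\theta):=\int_{\alpha(\theta)}^{\beta(\theta)}\mathbf 1_{\{t<z/\theta\}}\big(R(\beta(\theta))-R(t)\big)\,dt.\tag{B.1}$$
To see this, write
$$\psi=\int_0^{a(\theta)}(y\wedge z)f^+(y,\theta_-(y))\,dy+\int_{a(\theta)}^\infty(y\wedge z)f^+(y,\theta\vee\theta_+(y))\,dy,$$
and differentiate at $\theta\notin\{0,\theta_0\}$. The moving endpoint contributes
$$a'\,(a\wedge z)\,\frac{R(a/\theta)-R(a/\theta_-(a))}{a}=-(a\wedge z)\frac S\theta.$$
For $\theta>\theta_0$ this equality is (5.2), and for $\theta<\theta_0$ both sides vanish. The integrand contributes
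$$\int_a^b(y\wedge z)\frac{R'(y/\theta)}{\theta^2}\,dy=(a\wedge z)\frac S\theta+q,$$
as one sees by integrating by parts with the primitive $(R(y/\theta)-R(\beta))/\theta$. The sum of the two contributions is $q$. The function $q$ is continuous, with $q(z,0)=c(0+)$. So $\psi$ is $C^1$ and (B.1) holds everywhere.

Since $S\ge0$, the integrand in (B.1) is nonnegative, and $0\le q\le J(\alpha,\beta)\le c$. We have $q=0$ for $z\le a(\theta)$, and $q=c$ for $z\ge b(\theta)$ and $\theta\le\theta^*$.

We also have $r(z,\theta)\le R(z/\theta)$ for $\theta>0$, with equality on $(a,b]$. Indeed, $z/\theta\le z/\hat\theta<1/2$ when $z\le a$, and $z/\theta\ge z/\hat\theta>1/2$ when $z>b$. These inequalities say that $\psi$ is a dual supersolution.

*Step* 2. *The primal function.* Let $w(\cdot,\theta)=\mathcal T^*\psi(\cdot,\theta)$. The derivative of $\log z+(\psi+x)/z$ in $z$ is $(\mathbf x(z,\theta)-x)/z^2$. The infimum is therefore attained only at the root $z$ of $\mathbf x(z,\theta)=x$, which is continuous in $(x,\theta)$. Hence $w=ze^{\psi_z}$ is the right side of (5.4). By the envelope theorem, $w$ is $C^1$ and
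$$w_x=w/z=e^{\psi_z}\ge1,\qquad0\le w_\theta=qw_x\le cw_x.\tag{B.2}$$
The function $w_x$ is locally Lipschitz in $x$, with $w_{xx}=-w_x(1-r)/(zr)\le0$ almost everywhere. For $\theta>0$ and $t=z/\theta$, it follows that
$$\tfrac12\sigma^2\theta^2w_{xx}+\rho\theta w_x-\rho w=\frac{\sigma^2\theta^2}{2z}\,w_x\Big(1+\eta t(1-t)-\frac1r\Big)\le0,\tag{B.3}$$
with equality for $x_-(\theta)<x<x_+(\theta)$. For $\theta=0$, the left side is $-\rho w<0$.

Next, with $\hat\theta=\hat\theta(z,\theta)$, we have
$$\mathbf x(z,\hat\theta)=\mathbf x(z,\theta)-\big(C(\hat\theta)-C(\theta)\big)^+,\qquad w(\mathbf x(z,\hat\theta),\hat\theta)=w(\mathbf x(z,\theta),\theta).\tag{B.4}$$
Indeed, if $\hat\theta<\theta$, then $a\ge z$ on $[\hat\theta,\theta]$, because $a$ is unimodal. The move leaves $r$ unchanged on $(0,z]$, and it leaves $\psi(z,\cdot)$ unchanged since $q=0$. If $\hat\theta>\theta$, the move leaves $r$ unchanged on $[z,\infty)$, and hence $\psi_z(z,\cdot)$. It raises $\psi(z,\cdot)$ by $C(\hat\theta)-C(\theta)$, since $q=c$. In both cases (B.4) follows.

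In particular, $x_+(\theta)+C(\theta)=\mathbf x(b(\theta),0)$ is continuous and strictly increasing on $(0,\theta^*]$. Also
$$x_-(\theta)=\int_0^{a(\theta)}R(y/\theta_-(y))\,dy$$
increases strictly up to $\theta_0$ and decreases strictly afterward. Together with $a'<0$, this gives the monotonicity asserted in (iii).

*Step* 3. *Upper bound.* Let $w^\varepsilon(x,\theta)=\int w(x+y,\theta)\chi_\varepsilon(y)\,dy$. This function is $C^{2,1}$ on $[0,\infty)\times[0,\bar\theta)$. It satisfies $w^\varepsilon_x\ge1$, $0\le w^\varepsilon_\theta\le cw^\varepsilon_x$ and the differential inequality in (B.3).

Consider an admissible strategy. In Itô's formula for $w^\varepsilon(X,\Theta)$, the continuous parts of the controls contribute
$$w^\varepsilon_\theta\,d\Theta^c-w^\varepsilon_x\,(dK^c+dZ^c)\le-dZ^c.$$
At a jump, we integrate the same inequalities along the change of size and then along the dividend. This gives $\Delta w^\varepsilon(X,\Theta)\le-\Delta Z$. As in Proposition 3.1(a), the payoff is at most $w^\varepsilon(x,\theta)$. Thus $V\le w$.

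*Step* 4. *Construction of the strategy.* For $z\ge\hat\theta\ge\theta^*$ we have $r=1$ and $w=z$. Together with (B.4), this shows that the initial action brings the state into the band $\{x_-(\theta)\le x\le x_+(\theta)\}$, and lowers $w$ by exactly the dividend paid. The firm then waits until it meets a boundary. After that it alternates between two kinds of phases, each built from Skorokhod's reflection map. Write $Y_t=\rho t+\sigma W_t$.

A *lower phase* starts at a time $s$ at which $X=x_-(\Theta)$. If $\Theta>\theta_0$, the firm first makes the jump in (iii), which preserves $X$, $x_-(\Theta)$ and $w$. Call the resulting size $\theta_1\le\theta_0$. Define
$$\ell_t=\max_{s\le u\le t}(Y_s-Y_u),\qquad U_t=Y_t-Y_s+\ell_t,$$
$$\int_{\Theta_t}^{\theta_1}\frac{dx_-(y)}{y}=\ell_t,\qquad X_t=x_-(\Theta_t)+\Theta_tU_t.$$
For every small $y_0$, we have $\int_0^{y_0}dx_-(y)/y\ge x_-(y_0)/y_0\ge R(1/2)\alpha(\theta_0)$. The integral therefore diverges at zero, and $\Theta_t>0$ is well defined. The size moves only when $U=0$, and $dx_-(\Theta)=-\Theta\,d\ell$. Hence $dX=\Theta\,dY$. The phase ends when $X=x_+(\Theta)$.

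An *upper phase* starts at a time $s$ from a state $(x_+(\theta_1),\theta_1)$. Define
$$\ell_t=\max_{s\le u\le t}(Y_u-Y_s),\qquad U_t=\ell_t-Y_t+Y_s,\qquad\ell^*=\int_{\theta_1}^{\theta_1\vee\theta^*}\frac{d(x_++C)(y)}{y}.$$
Determine $\Theta_t\in[\theta_1,\theta_1\vee\theta^*]$, $Z$ and $X$ by
$$\int_{\theta_1}^{\Theta_t}\frac{d(x_++C)(y)}{y}=\ell_t\wedge\ell^*,\qquad dZ_t=\Theta_t\,d(\ell_t-\ell^*)^+,\qquad X_t=x_+(\Theta_t)-\Theta_tU_t.$$
The controls act only when $U=0$, and $dX=\Theta\,dY-dC(\Theta)-dZ$. The phase ends when $X=x_-(\Theta)$.

This defines an adapted solution of (5.1) up to the limit $T$ of the ending times of the phases, with $T=\infty$ if some phase never ends. It stays in the band and satisfies $\Theta\le\theta_m:=\theta\vee\theta^*$.

*Step* 5. *Survival and optimality.* By (B.3), on the band we have
$$w=A(\theta)e^{m^+x/\theta}+B(\theta)e^{m^-x/\theta},$$
where $m^\pm$ are the roots for unit size. Locally in $\theta$, the coefficients $A$ and $B$ can be computed from the values of $w$ at two fixed interior cash levels. They are therefore $C^1$, and Itô's formula applies on the closed band.

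We have $w_\theta=0$ on the lower boundary. On the upper boundary, $w_\theta=cw_x$ for $\theta\le\theta^*$ and $w_x=1$ for $\theta\ge\theta^*$. The jumps preserve $w$. Hence, on $(0,T)$,
$$dw(X_t,\Theta_t)=\rho w\,dt+\sigma\Theta_tw_x\,dW_t-dZ_t.\tag{B.5}$$
In the band, $\alpha(\theta_m)\Theta\le z\le\Theta$. Using (B.2), the formula for $w$ and $r\ge R(1/2)$, we get
$$\frac{\Theta w_x}{w}\le\frac1{\alpha(\theta_m)},\qquad w\le\theta_m\Big(\frac{\Theta}{\theta_m}\Big)^{R(1/2)}.\tag{B.6}$$

Suppose that $T<\infty$. Then $Z_{T-}\le x+\int_0^T\Theta\,dY<\infty$, and $Z$ increases only when $w=\Theta\ge\theta^*$. By (B.5) and the first bound in (B.6), $\log w(X,\Theta)$ is almost surely bounded below on $[0,T)$. By the second bound, $\Theta$ stays away from zero. The ratio $(x_+-x_-)(\Theta)/\Theta$ then has a positive lower bound, and $Y$ must oscillate by at least this amount during each phase. This contradicts the uniform continuity of $Y$ on $[0,T]$.

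Thus $T=\infty$ and $X_t\ge x_-(\Theta_t)>0$ for all $t$, so we may take $\zeta=\infty$. By (B.6), $w$ and $\Theta w_x$ are bounded along the path. Discounting (B.5), taking expectations and adding the initial dividend, we obtain
$$\mathbb E\int_{[0,\infty)}e^{-\rho t}\,dZ_t=w(x,\theta).$$
With Step 3, this proves that $V=w$ and that the strategy is optimal. □

## REFERENCES

[1] ABEL, A. B. and EBERLY, J. C. (1996). Optimal investment with costly reversibility. *Rev. Econom. Stud.* **63** 581–593.

[2] ANGOSHTARI, B., BAYRAKTAR, E. and YOUNG, V. R. (2019). Optimal dividend distribution under drawdown and ratcheting constraints on dividend rates. *SIAM J. Financial Math.* **10** 547–577.

[3] BAYRAKTAR, E. and EGAMI, M. (2010). On the one-dimensional optimal switching problem. *Math. Oper. Res.* **35** 140–159.

[4] BOLTON, P., CHEN, H. and WANG, N. (2011). A unified theory of Tobin's $q$, corporate investment, financing, and risk management. *J. Finance* **66** 1545–1578.

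[5] BREKKE, K. and ØKSENDAL, B. (1994). Optimal switching in an economic activity under uncertainty. *SIAM J. Control Optim.* **32** 1021–1036.

[6] DAYANIK, S. and KARATZAS, I. (2003). On the optimal stopping problem for one-dimensional diffusions. *Stochastic Process. Appl.* **107** 173–212.

[7] DE ANGELIS, T., FERRARI, G. and MORIARTY, J. (2015). A nonconvex singular stochastic control problem and its related optimal stopping boundaries. *SIAM J. Control Optim.* **53** 1199–1223.

[8] DÉCAMPS, J.-P. and VILLENEUVE, S. (2007). Optimal dividend policy and growth option. *Finance Stoch.* **11** 3–27.

[9] DIXIT, A. and PINDYCK, R. (1994). *Investment under Uncertainty*. Princeton Univ. Press.

[10] FEDERICO, S. and PHAM, H. (2014). Characterization of the optimal boundaries in reversible investment problems. *SIAM J. Control Optim.* **52** 2180–2223.

[11] GUO, X. and TOMECEK, P. (2008). Connections between singular control and optimal switching. *SIAM J. Control Optim.* **47** 421–443.

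[12] HOBSON, D., TSE, A. S. L. and ZHU, Y. (2019). Optimal consumption and investment under transaction costs. *Math. Finance* **29** 483–506.

[13] HØJGAARD, B. and TAKSAR, M. (1999). Controlling risk exposure and dividends payout schemes: Insurance company example. *Math. Finance* **9** 153–182.

[14] JEANBLANC, M. and SHIRYAEV, A. (1995). Optimization of the flow of dividends. *Russian Math. Surveys* **50** 257–277.

[15] KARATZAS, I., LEHOCZKY, J. P., SETHI, S. P. and SHREVE, S. E. (1986). Explicit solution of a general consumption/investment problem. *Math. Oper. Res.* **11** 261–294.

[16] LY VATH, V., PHAM, H. and VILLENEUVE, S. (2008). A mixed singular/switching control problem for a dividend policy with reversible technology investment. *Ann. Appl. Probab.* **18** 1164–1200. arXiv:0806.2745.

[17] PIERRE, E., VILLENEUVE, S. and WARIN, X. (2016). Liquidity management with decreasing returns to scale and secured credit line. *Finance Stoch.* **20** 809–854. arXiv:1411.7670.

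[18] PIERRE, E., VILLENEUVE, S. and WARIN, X. (2017). Numerical approximation of a cash-constrained firm value with investment opportunities. *SIAM J. Financial Math.* **8** 54–81. arXiv:1603.09049.

[19] RADNER, R. and SHEPP, L. (1996). Risk vs. profit potential: A model for corporate strategy. *J. Econom. Dynam. Control* **20** 1373–1393.

[20] SHEPP, L. A. and SHIRYAEV, A. N. (1996). Hiring and firing optimally in a large corporation. *J. Econom. Dynam. Control* **20** 1523–1540.
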